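\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,tabularx}
\newcommand{\runin}[1]{\medskip\noindent\textbf{\underline{#1}}\\}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{An $e$--$\mu$ Sum Rule in the Non-Holomorphic Modular $A_4$ Double Seesaw:
Predictions for Neutrino Oscillation Experiments and the Sign of the Baryon Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-holomorphic modular $A_4$ double seesaw that predicts the Dirac CP phase and ties it to the sign of the baryon asymmetry. The fields are those of the recent model of Adarsh, Singha, Behera and Patra, in which $\delta_{\rm CP}$ and the octant of $\theta_{23}$ remain undetermined. We reassign the right-handed neutrinos so that only weight-zero Maa{\ss} forms appear. The light-neutrino mass matrix then has six real parameters instead of eight and obeys three exact relations for every modulus. Near the self-dual point $\tau=i$ five parameters remain, and we solve the model in closed form. The lightest neutrino is nearly massless, inverted ordering is excluded, and $|U_{\alpha1}|^2(m_2|U_{\alpha2}|^2+m_3|U_{\alpha3}|^2)$ is equal for $\alpha=e$ and $\alpha=\mu$. This sum rule requires $\sin^2\theta_{23}\geq0.514\pm0.015$ and determines $\cos\delta_{\rm CP}$ and the Majorana phase. For hierarchical neutrino Yukawa couplings, both nonzero flavored CP asymmetries have the sign of the Jarlskog invariant, so a matter excess places $\delta_{\rm CP}$ in the third quadrant. At the best-fit angles of the global analysis of Beccaria et al.\ we obtain $\delta_{\rm CP}=202^\circ\pm5^\circ$, compared with the fitted $194^{+22}_{-20}$ degrees, and $m_{\beta\beta}=3.6$~meV. Semi-analytic two-flavor leptogenesis gives the observed asymmetry for $M_1\simeq1.5\times10^{11}$~GeV.
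\end{abstract}

\section{Introduction}\label{sec:intro}

The seesaw mechanism \cite{Minkowski} explains small neutrino masses through heavy right-handed neutrinos (RHNs), whose decays can also generate the baryon asymmetry of the Universe (BAU) \cite{FY}. In the double seesaw (DSS) \cite{DSS}, the RHN Majorana masses are themselves induced by a second set of sterile fermions. Neither mechanism by itself relates the BAU to the CP violation measured in oscillations. Such a relation needs a theory of flavor.

Modular invariance \cite{Feruglio} supplies one, and its non-holomorphic version \cite{QuDing} does not need supersymmetry. Adarsh, Singha, Behera and Patra \cite{ASBP} recently realized the DSS in this setting with the group $A_4$. Their scan reproduces the oscillation data for normal ordering (NO), and an unflavored benchmark gives $Y_{\Delta B}\simeq8.11\times10^{-11}$. However, their light-neutrino mass matrix has eight real parameters. The allowed points cover both octants of $\theta_{23}$ and the whole range of $\delta_{\rm CP}$, and no relation between $\delta_{\rm CP}$ and the BAU is obtained.

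In this work we show that the same fields can predict these quantities. We give the RHNs the modular charges of the right-handed charged leptons and let the $\tau$ flavor be the trivial $A_4$ singlet. All Maa{\ss} forms in the Lagrangian then have weight zero. The weight-zero triplet is real in a suitable basis, and this gives the mass matrix an $e$--$\mu$ reflection symmetry up to a rescaling of the flavors. For $\tau$ near $i$ we derive the sum rule
\begin{equation}\label{eq:main}
|U_{e1}|^2\left(m_2|U_{e2}|^2+m_3|U_{e3}|^2\right)
=|U_{\mu1}|^2\left(m_2|U_{\mu2}|^2+m_3|U_{\mu3}|^2\right),
\end{equation}
with corrections of order $|\tau-i|^2$. We then show that, if the electron-flavor neutrino Yukawa coupling is much smaller than the other two, $N_1$-dominated leptogenesis produces matter only for $\sin\delta_{\rm CP}<0$. Table~\ref{tab:compare} compares the two realizations.

\begin{table}[t]
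\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{lXX}
\toprule
 & \textbf{Ref.~\cite{ASBP}} & \textbf{This work} ($\tau\simeq i$)\\
\midrule
Real parameters in $m_\nu$ & 8 & 6, of which 5 survive as $\tau\to i$\\
Inverted ordering & Not found in the scan & Excluded analytically\\
$\theta_{23}$ & Both octants & $\sin^2\theta_{23}\geq0.514\pm0.015$\\
$\delta_{\rm CP}$ & Entire range & Fixed by the angles and splittings\\
$\sum_im_i$ & $0.059$--$0.684$ eV & $0.059$ eV\\
Two-flavor BAU & $0.61$ of the observed magnitude at one benchmark & Closed form, with the sign of $-\sin\delta_{\rm CP}$\\
\bottomrule
\end{tabularx}
\caption{Two realizations of the non-holomorphic modular $A_4$ double seesaw.}
\label{tab:compare}
\end{table}

Several ingredients come from earlier work. Reflection symmetry is familiar in its $\mu$--$\tau$ form \cite{mutau}, and it is known to arise when a real matrix is combined with the trimaximal one \cite{Fukuura}. A unitary $e$--$\mu$ reflection of the charged leptons was studied in Ref.~\cite{Chen}, and rescaling invariants of the mass matrix in Ref.~\cite{ChangKuo}. Reality properties of weight-zero forms were noted at level 4 in Ref.~\cite{S4}. The expansion about $\tau=i$ follows Ref.~\cite{selfdual}. The RHN spectrum for hierarchical Dirac masses was analyzed in Ref.~\cite{AFS}, and the idea of correlating $\delta_{\rm CP}$ with the sign of the BAU goes back to Ref.~\cite{FGY}. A phase near $202^\circ$ was obtained from a different mechanism, based on texture zeros, in Ref.~\cite{Yang}.

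The non-holomorphic type-I models of Ref.~\cite{S4p}, based on $S_4'$, have fewer parameters than ours, and their predictions are obtained numerically. We therefore claim no record in parameter counting. To our knowledge, the new results are Eq.~\eqref{eq:main}, its origin in the DSS, and the sign relation that follows from it. All numerical predictions below are direct evaluations of the displayed formulas, with no scan or simulation.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:obs} collects the experimental input. The oscillation predictions are derived in Section~\ref{sec:osc} and leptogenesis is treated in Section~\ref{sec:lepto}. We conclude in Section~\ref{sec:concl}. Appendix~\ref{app} contains the algebra for the CP asymmetries.

\section{Non-holomorphic modular $A_4$ double seesaw framework}\label{sec:model}

\subsection{Non-holomorphic modular symmetry at weight zero}

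Couplings in this framework are polyharmonic Maa{\ss} forms of level 3. We use the following results of Ref.~\cite{QuDing}. Forms in representations of $A_4$ have even weight. At weight zero they are the constant and a single triplet $Y=(Y_1,Y_2,Y_3)^T$ of harmonic functions of moderate growth. The triplet transforms with
\begin{equation}
S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad
T={\rm diag}(1,\omega,\omega^2),\qquad\omega=e^{2\pi i/3},
\end{equation}
and, with $q=e^{2\pi i\tau}$,
\begin{equation}\label{eq:Y1}
Y_1=\Im\tau-\frac{9\ln3}{4\pi}-\frac6\pi\Re q+O(|q|^2).
\end{equation}

Complex conjugation preserves harmonicity and moderate growth. It acts on $S$ and $T$ in the same way as the exchange of the second and third components. Hence $(Y_1^*,Y_3^*,Y_2^*)$ is also a weight-zero triplet. By uniqueness and Eq.~\eqref{eq:Y1}, it equals $Y$. The three functions
\begin{equation}
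h_j(\tau)=Y_1+\omega^{j-1}Y_2+\omega^{2(j-1)}Y_3,\qquad j=1,2,3,
\end{equation}
are therefore real for every $\tau$.

To expand about the self-dual point, define
\begin{equation}
\xi e^{i\vartheta}\equiv2i\,\frac{\tau-i}{\tau+i}\simeq\tau-i .
\end{equation}
The generator $S$ reverses the sign of this variable and acts on $(h_1,h_2,h_3)$ as ${\rm diag}(1,-1,-1)$. Thus $h_1$ is even in $\xi$, while $h_2$ and $h_3$ are odd. In particular, $h_1(i)=3Y_1(i)$.

The derivative $\partial_\tau Y$ is a holomorphic triplet of weight 2. By Eq.~\eqref{eq:Y1} it equals $-\frac i2Y^{(2)}$, where $Y^{(2)}$ is the triplet of Ref.~\cite{Feruglio}, with $Y^{(2)}(i)=1.0225\,(1,1-\sqrt3,\sqrt3-2)$. Using $1+\omega(1-\sqrt3)+\omega^2(\sqrt3-2)=1.5529\,e^{-i\pi/12}$, we find
\begin{equation}\label{eq:hexp}
h_1=0.629+O(\xi^2),\qquad h_{2,3}=1.588\,\xi\sin(\vartheta\mp15^\circ)+O(\xi^3).
\end{equation}

\subsection{Model setup and field assignments}

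The Standard Model is extended by three RHNs $N_\alpha$, three sterile fields $S_L$ and a scalar $\rho$, with the charges of Table~\ref{tab:fields}. Two things differ from Ref.~\cite{ASBP}. The RHNs are singlets of weight $1/2$ instead of a triplet of weight $-3/2$, and the $A_4$ labels of the $e$ and $\tau$ flavors are interchanged. Half-integral weights refer to the metaplectic cover of the modular group \cite{half}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|ccc}
\toprule
Fields&$\overline{L}_{e,\mu,\tau}$&$E_{e,\mu,\tau}$&$N_{e,\mu,\tau}$&$\overline{S}_L$&$H$&$\rho$\\
\midrule
$SU(2)_L$&$\mathbf2$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$\mathbf2$&$\mathbf1$\\
$U(1)_Y$&$1/2$&$-1$&$0$&$0$&$1/2$&$0$\\
$A_4$&$\mathbf1',\mathbf1'',\mathbf1$&$\mathbf1'',\mathbf1',\mathbf1$&$\mathbf1'',\mathbf1',\mathbf1$&$\mathbf3$&$\mathbf1$&$\mathbf1$\\
$k_I$&$-1/2$&$1/2$&$1/2$&$0$&$0$&$-1/2$\\
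\bottomrule
\end{tabular}
\caption{Gauge charges, $A_4$ representations and modular weights.}
\label{tab:fields}
\end{table}

The operators $NN$, $\overline L\tilde HS_L^c$, $\overline S_LN$ and $\rho^*\overline S_LN$ have odd or half-integral weight, and so do the couplings of $\rho$ or $\rho^*$ to a Majorana bilinear. All of them are forbidden. We take the couplings to be real, as in Ref.~\cite{ASBP}; this is enforced by generalized CP invariance \cite{gCP}. As in that work, we keep the renormalizable interactions and minimal kinetic terms. In particular, the dimension-five operator $\rho^2NN$ is assumed negligible.

\subsection{Lepton mass terms and flavor structures}

The most general lepton Lagrangian under these conditions is
\begin{align}
-\mathcal L={}&\sum_\alpha\left(y^\ell_\alpha\overline L_\alpha HE_\alpha+y_\alpha\overline L_\alpha\tilde HN_\alpha\right)
+\rho\left[g_e(\overline S_LY)_{\mathbf1'}N_e+g_\mu(\overline S_LY)_{\mathbf1''}N_\mu+g_\tau(\overline S_LY)_{\mathbf1}N_\tau\right]\nonumber\\
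&+\frac{M_0}2\left[(\overline S_LS_L^c)_{\mathbf1}+\beta\left((\overline S_LS_L^c)_{\mathbf3_S}Y\right)_{\mathbf1}\right]+{\rm h.c.}
\end{align}
The contractions are normalized as in Ref.~\cite{ASBP}. We write $\langle H^0\rangle=v=174$~GeV and $\langle\rho\rangle=v_\rho/\sqrt2$.

\runin{Charged-lepton and active neutrino-RHN sectors:}
There is no weight-zero form in $\mathbf1'$ or $\mathbf1''$. The charged-lepton mass matrix is therefore diagonal, and so is $M_D=v\,{\rm diag}(y_e,y_\mu,y_\tau)$.

\runin{Sterile neutrino sectors:}
We use the basis $(\overline S_{L1}+\omega^{j-1}\overline S_{L2}+\omega^{2(j-1)}\overline S_{L3})/\sqrt3$, with $j=1,2,3$. In this basis
\begin{equation}
M_{RS}=\frac{v_\rho}{\sqrt6}\,g\,f^*h,\qquad
M_S=M_0\begin{pmatrix}1&\beta h_3&\beta h_2\\\beta h_3&1&\beta h_1\\\beta h_2&\beta h_1&1\end{pmatrix},\qquad
f=\begin{pmatrix}1&\omega&\omega^2\\1&\omega^2&\omega\\1&1&1\end{pmatrix}.
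\end{equation}
Here $g={\rm diag}(g_e,g_\mu,g_\tau)$, $h={\rm diag}(h_1,h_2,h_3)$, and the rows of $f$ are labeled $e,\mu,\tau$.

\subsection{Double seesaw realization and light-neutrino masses}

The DSS formulas are $M_N=-M_{RS}M_S^{-1}M_{RS}^T$ and $m_\nu=M_D(M_{RS}^T)^{-1}M_SM_{RS}^{-1}M_D^T$. Since $(f^*)^{-1}=f^T/3$, they give
\begin{equation}\label{eq:mnu}
m\equiv m_\nu=D\,fXf^T D,\qquad
X=\frac{h^{-1}M_Sh^{-1}}{M_0},\qquad
D_\alpha=\frac v{v_\rho}\sqrt{\frac{2M_0}3}\,\frac{y_\alpha}{g_\alpha},
\end{equation}
with $D$ diagonal. The six real parameters are $\tau$, $\beta$ and the three $D_\alpha$. The mass term is $\frac12\overline{\nu_L}\,m\,\nu_L^c$, so that $m=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$.

The matrix $X$ is real, the $\tau$ row of $f$ is real, and the $e$ and $\mu$ rows are complex conjugates. Conjugating $fXf^T$ therefore has the same effect as exchanging $e$ and $\mu$. The products $m_{\alpha\alpha}(m^{-1})_{\alpha\alpha}$ do not depend on $D$, so for every modulus at which $m$ is invertible
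\begin{equation}\label{eq:exact}
m_{ee}(m^{-1})_{ee}=\left[m_{\mu\mu}(m^{-1})_{\mu\mu}\right]^*,\qquad
\Im\left[m_{\tau\tau}(m^{-1})_{\tau\tau}\right]=0 .
\end{equation}
These are three real relations among the nine neutrino observables. One-loop running below the RHN masses only redefines $D$ \cite{ChangKuo}. It therefore affects neither Eq.~\eqref{eq:exact} nor the sum rule derived below.

Now let $\xi\to0$, keeping $\vartheta$, $\beta$ and the ratios of the $D_\alpha$ fixed. By Eq.~\eqref{eq:hexp}, the entries
\begin{equation}\label{eq:block}
X_{22}=\frac1{h_2^2},\qquad X_{33}=\frac1{h_3^2},\qquad X_{23}=\frac{\beta h_1}{h_2h_3}
\end{equation}
grow as $\xi^{-2}$, while $X_{11}$, $X_{12}$ and $X_{13}$ stay finite. Up to relative corrections of order $\xi^2$, $X$ reduces to the block \eqref{eq:block}. One neutrino becomes massless, and $\xi$ is absorbed in the overall scale. This leaves five parameters. We call this the self-dual limit.

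\section{Neutrino oscillation observables and input data}\label{sec:obs}

We write $U=U_{\rm PDG}\,{\rm diag}(1,e^{i\sigma},1)$, $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, and define
\begin{equation}
p_\alpha=|U_{\alpha1}|^2,\qquad W_{\alpha i}=m_i|U_{\alpha i}|^2,\qquad t_\alpha=U_{\alpha2}U_{\alpha3}^*\equiv r_\alpha+iu_\alpha .
\end{equation}
Unitarity gives $\sum_\alpha t_\alpha=0$. In the standard parametrization,
\begin{align}
J&\equiv\Im(t_et_\mu^*)=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta_{\rm CP},\\
R&\equiv\Re(t_et_\mu^*)=s_{12}s_{13}s_{23}c_{13}^2\,(c_{12}c_{23}\cos\delta_{\rm CP}-s_{12}s_{13}s_{23}).\label{eq:R}
\end{align}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Parameter&Best fit&$3\sigma$ range\\\hline
$\sin^2\theta_{12}$&$0.3033^{+0.0057}_{-0.0056}$&$[0.2866,0.3208]$\\
$\sin^2\theta_{13}$&$0.02212^{+0.00054}_{-0.00055}$&$[0.02046,0.02376]$\\
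$\sin^2\theta_{23}$&$0.546^{+0.017}_{-0.024}$&$[0.440,0.587]$\\
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$&$7.42\pm0.07$&$[7.22,7.63]$\\
$\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$&$2.506^{+0.016}_{-0.014}$&$[2.461,2.553]$\\\hline
$\delta_{\rm CP}/^\circ$&$194^{+22}_{-20}$&$[133,352]$\\\hline
\end{tabular}
\caption{Oscillation parameters for NO from Ref.~\cite{Valencia}. The value of $\delta_{\rm CP}$ is not used as an input. For inverted ordering the upper limits on $s_{13}^2$ and $s_{23}^2$ are $0.02388$ and $0.589$.}
\label{tab:data}
\end{table}

Our input is the global fit of Ref.~\cite{Valencia}, given in Table~\ref{tab:data}. We compare with NuFIT~7.0 \cite{NuFIT} in Section~\ref{sec:tests}. For NO with $m_1=0$, the best-fit masses are $m_2=8.614$~meV and $m_3=50.06$~meV. Throughout the $3\sigma$ ranges, in meV,
\begin{equation}\label{eq:ranges}
2.37<W_{e2}<2.75,\qquad1.01<W_{e3}<1.21,\qquad W_{\mu2}<5.0,\qquad W_{\mu3}>21.3 .
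\end{equation}
The sign arguments for NO rest on these coarse bounds.

\section{Neutrino oscillation predictions}\label{sec:osc}

\subsection{Sum rule and model constraints}

We work in the self-dual limit. Label the massless state by $0$ and the massive ones by $k<l$. Thus $(0,k,l)=(1,2,3)$ for NO and $(3,1,2)$ for inverted ordering (IO).

The second and third columns of $f$ each sum to zero, so $m$ annihilates the vector with components $1/D_\alpha$. Hence $U_{\alpha0}^*\propto1/D_\alpha$, and
\begin{equation}\label{eq:mprime}
m'_{\alpha\beta}\equiv U^*_{\alpha0}\,m_{\alpha\beta}\,U^*_{\beta0}=\mathcal N\,(fXf^T)_{\alpha\beta}
\end{equation}
for some complex constant $\mathcal N$. Define
\begin{equation}
a_\alpha=\sqrt{m_k}\,U_{\alpha k}U^*_{\alpha0},\qquad
b_\alpha=\sqrt{m_l}\,U_{\alpha l}U^*_{\alpha0},\qquad
z^\pm_\alpha=a_\alpha\pm ib_\alpha .
\end{equation}
Then $m'_{\alpha\beta}=a_\alpha a_\beta+b_\alpha b_\beta$. For an arbitrary vector $x_\alpha$, Eq.~\eqref{eq:mprime} becomes
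\begin{equation}
\Big(\sum_\alpha z^+_\alpha x_\alpha\Big)\Big(\sum_\alpha z^-_\alpha x_\alpha\Big)
=\mathcal N\left(X_{22}\chi_2^2+2X_{23}\chi_2\chi_3+X_{33}\chi_3^2\right),\qquad
\chi_j=\sum_\alpha f_{\alpha j}x_\alpha .
\end{equation}
The bracket on the right is a real binary quadratic form. It is nondegenerate because two neutrinos are massive. By unique factorization, its linear factors are the two factors on the left, up to constants. There are two cases.

\runin{Indefinite form:}
Both factors can be chosen with real coefficients. Each $z^\pm_\alpha$ is then a constant times a real combination of $f_{\alpha2}$ and $f_{\alpha3}$. Since $f_{ej}=f_{\mu j}^*$, we have $|z^\pm_e|=|z^\pm_\mu|$. The sum and difference of the squares of these two equations give
\begin{equation}\label{eq:indef}
|a_e|^2+|b_e|^2=|a_\mu|^2+|b_\mu|^2,\qquad\Im(a_eb_e^*)=\Im(a_\mu b_\mu^*).
\end{equation}

\runin{Definite form:}
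The factors have complex-conjugate coefficients, so $z^-_e=\kappa z_\mu^{+*}$ and $z^-_\mu=\kappa z_e^{+*}$ for some constant $\kappa$. Then $z^+_ez_e^{-*}=z^+_\mu z_\mu^{-*}$, whose real part is
\begin{equation}\label{eq:def}
|a_e|^2-|b_e|^2=|a_\mu|^2-|b_\mu|^2 .
\end{equation}

\runin{Mass ordering:}
Three of the four combinations of case and ordering contradict the $3\sigma$ data.
\begin{itemize}
\item For NO, Eq.~\eqref{eq:def} reads $p_e(W_{e2}-W_{e3})=p_\mu(W_{\mu2}-W_{\mu3})$. By Eq.~\eqref{eq:ranges}, the left side is positive and the right side is not.
\item For IO, the left side of the first relation in Eq.~\eqref{eq:indef} is below $m_2|U_{e3}|^2<0.024\,m_2$. The right side is at least $m_1|U_{\mu3}|^2(1-|U_{\mu3}|^2)>0.24\,m_1$. This is impossible because $m_1\simeq m_2$.
\item For IO, the left side of Eq.~\eqref{eq:def} is positive. The right side is negative, because $m_2>m_1$ and
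\[
|U_{\mu2}|^2-|U_{\mu1}|^2\geq\cos2\theta_{12}\,(c_{23}^2-s_{13}^2s_{23}^2)-s_{13}\sin2\theta_{12}\sin2\theta_{23}>0 .
\]
The middle expression is smallest when all three angles are at their upper limits, where it equals $0.1423-0.1420$.
\end{itemize}
Only NO with an indefinite form survives. Equation~\eqref{eq:indef} then gives the sum rule \eqref{eq:main} and a condition on the Majorana phase:
\begin{equation}\label{eq:rules}
p_e(W_{e2}+W_{e3})=p_\mu(W_{\mu2}+W_{\mu3})\equiv P,\qquad
w\equiv p_\mu t_\mu-p_et_e\in\mathbb R .
\end{equation}

\runin{CP phases and atmospheric octant:}
The value of $P$ is fixed by $\theta_{12}$, $\theta_{13}$ and the mass splittings. Its best-fit value is $2.495$~meV. Substituting $|U_{\mu2}|^2=1-|U_{\mu3}|^2-p_\mu$ turns the sum rule into a quadratic equation for $p_\mu$. The root below unity is
\begin{equation}\label{eq:pmu}
p_\mu=\frac{2P}{\Lambda+\sqrt{\Lambda^2-4m_2P}},\qquad\Lambda=m_2+(m_3-m_2)\,c_{13}^2s_{23}^2 .
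\end{equation}
The Dirac phase follows from
\begin{equation}\label{eq:cosd}
\cos\delta_{\rm CP}=\frac{p_\mu-s_{12}^2c_{23}^2-c_{12}^2s_{13}^2s_{23}^2}{2s_{12}c_{12}s_{13}s_{23}c_{23}} .
\end{equation}
Over the $3\sigma$ ranges, $p_\mu\leq P/W_{\mu3}<0.058/s_{23}^2$, whereas $s_{12}^2c_{23}^2>0.069/s_{23}^2$. Hence $\cos\delta_{\rm CP}<0$, and $R<0$ by Eq.~\eqref{eq:R}.

Since every $t_\alpha$ carries the factor $e^{i\sigma}$, the reality of $w$ fixes $\sigma$ modulo $\pi$. We choose $w>0$. Equation~\eqref{eq:rules} implies $p_eu_e=p_\mu u_\mu$, and therefore
\begin{equation}\label{eq:ru}
u_e=\frac{p_\mu J}w,\qquad
r_e=\frac{p_\mu R-p_e|t_e|^2}w<0,\qquad
r_\mu=\frac{p_\mu|t_\mu|^2-p_eR}w>0,
\end{equation}
with $w^2=p_e^2|t_e|^2+p_\mu^2|t_\mu|^2-2p_ep_\mu R$. The effective mass in neutrinoless double beta decay is given by $m_{\beta\beta}^2=(W_{e2}+W_{e3})^2-4m_2m_3u_e^2$.

Table~\ref{tab:pred} lists the predictions. At $s_{23}^2=0.546$, the derivatives of $\cos\delta_{\rm CP}$ with respect to $s_{12}^2$ and $s_{13}^2$ are $-4.5$ and $31$. Adding the input errors in quadrature at fixed $\theta_{23}$ gives $\cos\delta_{\rm CP}=-0.926\pm0.031$. The requirement $\cos\delta_{\rm CP}\geq-1$ bounds the atmospheric angle from below. We obtain
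\begin{equation}\label{eq:numbers}
|\delta_{\rm CP}-180^\circ|=22^\circ\pm5^\circ\quad(s_{23}^2=0.546),\qquad
s_{23}^2\geq0.514\pm0.015 .
\end{equation}
In addition, $\sum_im_i=58.7$~meV and the effective mass in beta decay is $8.8$~meV.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$s_{23}^2$&$p_\mu$&$\cos\delta_{\rm CP}$&$\delta_{\rm CP}$&$\sigma$&$m_{\beta\beta}$/meV&$|\zeta|$&$M_1/10^{11}$\,GeV\\\hline
0.525&0.0856&$-0.975$&$193^\circ$&$-8^\circ$&3.65&0.415&2.6\\
0.546&0.0831&$-0.926$&$202^\circ$&$-14^\circ$&3.63&0.427&1.5\\
0.565&0.0810&$-0.880$&$208^\circ$&$-18^\circ$&3.61&0.440&1.2\\
0.587&0.0786&$-0.827$&$214^\circ$&$-22^\circ$&3.60&0.458&1.0\\\hline
\end{tabular}
\caption{Predictions in the self-dual limit, with the other inputs at their best-fit values. The branch $\sin\delta_{\rm CP}<0$ is the one selected by the BAU, and $M_1$ is the mass that gives its observed value (Section~\ref{sec:lepto}). The quantity $\zeta$ is defined in Eq.~\eqref{eq:zeta}.}
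\label{tab:pred}
\end{table}

\subsection{Allowed parameter space}\label{sec:inverse}

It remains to show that the model attains these solutions. Suppose that the observables satisfy Eq.~\eqref{eq:rules}, so that $|z_e^\pm|=|z_\mu^\pm|$. Unitarity gives $\sum_\alpha z^\pm_\alpha=0$. Hence $z^\pm_e/z^\pm_\tau$ and $z^\pm_\mu/z^\pm_\tau$ have equal moduli and sum to $-1$, which makes them complex conjugates. Since $m'_{\alpha\alpha}=z^+_\alpha z^-_\alpha$,
\begin{equation}\label{eq:zeta}
\zeta\equiv\frac{m'_{ee}}{m'_{\tau\tau}}=\left(\frac{m'_{\mu\mu}}{m'_{\tau\tau}}\right)^* .
\end{equation}
A symmetric $3\times3$ matrix whose rows sum to zero is determined by its diagonal. Both $m'$ and $fXf^T$ are of this kind. Their diagonals are proportional precisely when
\begin{equation}\label{eq:invert}
X_{22}:X_{33}:X_{23}=\left(1-\Re\zeta-\sqrt3\Im\zeta\right):\left(1-\Re\zeta+\sqrt3\Im\zeta\right):\left(\tfrac12+\Re\zeta\right).
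\end{equation}
The first two entries are positive whenever $|\zeta|<1/2$, as in Table~\ref{tab:pred}. Equations~\eqref{eq:hexp} and \eqref{eq:block} then give the parameters explicitly:
\begin{equation}\label{eq:params}
\frac{\sin(\vartheta+15^\circ)}{\sin(\vartheta-15^\circ)}=\pm\sqrt{\frac{X_{22}}{X_{33}}},\qquad
\beta h_1=\pm\frac{X_{23}}{\sqrt{X_{22}X_{33}}},\qquad
|D_\alpha|\propto\frac1{|U_{\alpha1}|} .
\end{equation}

For $\sin\delta_{\rm CP}\neq0$, this is a smooth inverse of the map from the five parameters to the three angles and two splittings. The Jacobian of that map is therefore nonsingular. By the implicit function theorem, the same five observables are reproduced exactly for all sufficiently small $\xi>0$.

\runin{Best-fit point:}
For $s_{23}^2=0.546$ and $\delta_{\rm CP}=202.2^\circ$ we have $|m'_{\tau\tau}|=5.80$~meV and $\zeta=0.395-0.161\,i$. The lower signs in Eq.~\eqref{eq:params} give
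\begin{equation}
\vartheta=3.75^\circ,\qquad\beta h_1=-1.669,\qquad D_e:D_\mu:D_\tau=0.588:1.684:1 .
\end{equation}
The dimensionless ratios are all of order one. The choice $\xi=0.05$ corresponds to $\tau=0.050+1.002\,i$.

\runin{Corrections away from $\tau=i$:}
To first order, the lightest mass is $|\sum_{\alpha\beta}m'_{\alpha\beta}|$, with the full $X$ inserted in Eq.~\eqref{eq:mprime}. Since $\sum_\alpha f_{\alpha j}=3\delta_{j1}$, this equals $9|\mathcal N|X_{11}$. Thus
\begin{equation}
m_1\simeq3|m'_{\tau\tau}|\left(1-\Re\zeta-\sqrt3\Im\zeta\right)\frac{h_2^2}{h_1^2},
\end{equation}
which is $3.7\,\xi^2$~meV at the best-fit point, or $0.009$~meV for $\xi=0.05$.

We can also quantify the shift of the bound on $\theta_{23}$. The bound is reached at $\delta_{\rm CP}=180^\circ$, where $\sigma=0$ and $U$ is real. The new eigenvalue $9\mathcal NX_{11}$ has the sign of $m'_{\tau\tau}$, so the three CP parities are equal. Equation~\eqref{eq:exact} then states that $(\sum_im_i|U_{\alpha i}|^2)(\sum_i|U_{\alpha i}|^2/m_i)$ is the same for $\alpha=e$ and $\mu$. To first order in $m_1$, the left side of Eq.~\eqref{eq:main} exceeds the right side by $1.07\,m_1$. At $\delta_{\rm CP}=180^\circ$ the right side decreases by $4.4$~meV per unit of $s_{23}^2$. The lower bound on $s_{23}^2$ therefore rises by $0.24\,m_1/{\rm meV}$. This is $0.002$ for $m_1=0.01$~meV.

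\subsection{Tests at DUNE, T2HK, and JUNO}\label{sec:tests}

The model confines $(s_{23}^2,\delta_{\rm CP})$ to a narrow band around the curve \eqref{eq:cosd}. At the best-fit angles of Ref.~\cite{Valencia}, the predicted $202^\circ$ is within $0.4\sigma$ of the fitted phase. The phases found by NuFIT~7.0 \cite{NuFIT}, $207^{+24}_{-38}$ and $211^{+27}_{-39}$ degrees in its two analyses, also agree with the prediction.

The octant is not yet settled. NuFIT~7.0 has its best fit at $s_{23}^2=0.480$, about two standard deviations of Eq.~\eqref{eq:numbers} below our bound. Its $1\sigma$ interval extends to $0.556$ in one analysis, and its $3\sigma$ interval extends to about $0.58$ in both.

DUNE and T2HK measure both coordinates of the curve. A phase near $270^\circ$, or an angle well inside the lower octant, would exclude the model near $\tau=i$. JUNO will reduce the error on $\theta_{12}$, which dominates the width of the band. The model would also be excluded by IO, or by a determination of $m_{\beta\beta}$ well above $4$~meV.

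\section{Leptogenesis}\label{sec:lepto}

\subsection{Framework and relevant parameters}

The oscillation data fix the ratios $y_\alpha/g_\alpha$ but not the $y_\alpha$ themselves. Since $N_\alpha$ and $E_\alpha$ have the same modular charges, we consider the case in which the electron flavor again has by far the smallest coupling, $y_e\ll y_\mu,y_\tau$. This hierarchy is an assumption. As in Ref.~\cite{ASBP}, we take a reheating temperature $M_1\lesssim T_{\rm RH}\ll M_2$, so that only the lightest RHN contributes.

\runin{Physical basis of right-handed neutrinos:}
Because $M_D$ is diagonal, $(M_N^{-1})_{\alpha\beta}=-m_{\alpha\beta}/(v^2y_\alpha y_\beta)$. We absorb the sign in the lepton fields and write $m=v^2\sum_j\lambda_j\lambda_j^T/M_j$, where $\lambda_{\alpha j}$ are the Yukawa couplings in the RHN mass basis. The $ee$ entry dominates $M_N^{-1}$. Up to relative corrections of order $y_e^2/y_{\mu,\tau}^2$, one finds \cite{AFS}
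\begin{equation}\label{eq:N1}
M_1=\frac{v^2y_e^2}{|m_{ee}|},\qquad
\lambda_{\alpha1}=\frac{m_{\alpha e}}v\sqrt{\frac{M_1}{m_{ee}}},\qquad
\widetilde m_{1\alpha}\equiv\frac{v^2|\lambda_{\alpha1}|^2}{M_1}=\frac{|m_{\alpha e}|^2}{|m_{ee}|}.
\end{equation}
The heaviest mass comes from the $1/m_1$ term of $m^{-1}$, and $M_2$ then follows from the determinant:
\begin{equation}
M_3\simeq\frac{v^2}{m_1}\sum_\alpha y_\alpha^2p_\alpha,\qquad
M_2\simeq\frac{v^2|m_{ee}|}{m_2m_3\,(p_\tau/y_\mu^2+p_\mu/y_\tau^2)}.
\end{equation}

\runin{CP asymmetry:}
For couplings $\lambda_{\alpha j}\overline L_\alpha\tilde HN_j$ and $M_1\ll M_{2,3}$, the standard one-loop result is \cite{CPasym}
\begin{equation}
\epsilon_{1\alpha}=-\frac3{16\pi(\lambda^\dagger\lambda)_{11}}\sum_{j\neq1}\frac{M_1}{M_j}\Im\left[\lambda^*_{\alpha1}(\lambda^\dagger\lambda)_{1j}\lambda_{\alpha j}\right].
\end{equation}
Here $\epsilon_{1\alpha}>0$ denotes an excess of leptons. The $j=1$ term has no imaginary part and may be added, after which the sum over $j$ reconstructs $m$. With Eq.~\eqref{eq:N1},
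\begin{equation}\label{eq:eps}
\epsilon_{1\alpha}=-\frac{3M_1}{16\pi v^2}\,\frac{m_2m_3\,I_\alpha}{|m_{ee}|\,(mm^\dagger)_{ee}},\qquad
I_\alpha\equiv\frac{\Im\left[m_{ee}\,m^*_{\alpha e}\,(mm^\dagger)_{\alpha e}\right]}{m_2m_3}.
\end{equation}
Apart from $M_1$, all quantities here are low-energy observables.

\subsection{Sign of the baryon asymmetry}

For a general mass matrix, the sign of $I_\alpha$ depends on the Majorana phases and is not fixed by $\delta_{\rm CP}$. The constraints \eqref{eq:rules} remove this freedom. We show in Appendix~\ref{app} that $I_e=0$ and
\begin{align}
I_\mu&=-J\,\frac{(m_2+m_3)\,p_ep_\mu^2p_\tau}{w^2P}\left(W_{e3}W_{\mu3}-W_{e2}W_{\mu2}\right),\label{eq:Imu}\\
I_\tau&=-J\,\frac{(m_2+m_3)\,p_\mu}{w}\Big[\big(2m_3-2m_2-W_{\mu3}+W_{\mu2}\big)|r_e|+\big(W_{e2}-W_{e3}\big)r_\mu\Big].\label{eq:Itau}
\end{align}
By Eq.~\eqref{eq:ranges}, $W_{e3}W_{\mu3}>21$~meV$^2$ and $W_{e2}W_{\mu2}<14$~meV$^2$, so the last factor in Eq.~\eqref{eq:Imu} is positive. Both terms in the square bracket of Eq.~\eqref{eq:Itau} are positive as well, since $2(m_3-m_2)>m_3>W_{\mu3}$, $W_{e2}>W_{e3}$ and $r_\mu>0$. Throughout the $3\sigma$ ranges, therefore,
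\begin{equation}
\epsilon_{1e}=0,\qquad{\rm sgn}\,\epsilon_{1\mu}={\rm sgn}\,\epsilon_{1\tau}={\rm sgn}\sin\delta_{\rm CP}.
\end{equation}

The flavors cannot cancel one another. In the usual one-, two- and three-flavor approximations, $Y_{\Delta B}$ is a sum of the $-\epsilon_{1\alpha}$ with positive efficiencies. Whatever the values of these efficiencies, a positive BAU requires $\sin\delta_{\rm CP}<0$. Together with $\cos\delta_{\rm CP}<0$, this gives
\begin{equation}
Y_{\Delta B}>0\quad\Longleftrightarrow\quad180^\circ<\delta_{\rm CP}<270^\circ .
\end{equation}
The BAU thus resolves the twofold ambiguity in Eq.~\eqref{eq:numbers}, and it selects the side on which the best-fit phases of Refs.~\cite{Valencia,NuFIT} lie.

\subsection{$N_1$-dominated two-flavor thermal leptogenesis}

For $10^9\lesssim M_1/{\rm GeV}\lesssim10^{12}$, the resolved flavors are $\tau$ and $\gamma=e+\mu$. We use the semi-analytic result of Ref.~\cite{Abada}, whose strong-washout limit was used in Ref.~\cite{ASBP}:
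\begin{align}
Y_{\Delta B}&\simeq-\frac{12}{37g_*}\left[\epsilon_{1\gamma}\,\eta\!\left(\tfrac{417}{589}\widetilde m_{1\gamma}\right)+\epsilon_{1\tau}\,\eta\!\left(\tfrac{390}{589}\widetilde m_{1\tau}\right)\right],\\
\eta(\widetilde m)&\simeq\left[\frac{8.25\ {\rm meV}}{\widetilde m}+\left(\frac{\widetilde m}{0.2\ {\rm meV}}\right)^{1.16}\right]^{-1},\qquad g_*=106.75 .
\end{align}
Table~\ref{tab:bench} gives the intermediate quantities at the best-fit point. They lead to
\begin{equation}
Y_{\Delta B}\simeq5.65\times10^{-11}\,\frac{M_1}{10^{11}\ {\rm GeV}} .
\end{equation}
The observed value $8.7\times10^{-11}$ is reached for $M_1\simeq1.54\times10^{11}$~GeV, inside the two-flavor window.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|c|}{\textbf{Benchmark for two-flavor thermal leptogenesis}}\\\hline
$(p_e,p_\mu,p_\tau)$&$(0.6813,\ 0.0831,\ 0.2356)$\\
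$(J,R,w)$&$(-0.01259,\ -0.03440,\ 0.09139)$\\
$(t_e,t_\mu)$&$(-0.0802-0.0114\,i,\ 0.4424-0.0938\,i)$\\
$(|m_{ee}|^2,|m_{e\mu}|^2,|m_{e\tau}|^2)$&$(13.19,\ 6.51,\ 57.75)$~meV$^2$\\
$(I_\mu,I_\tau)$&$(0.832,\ 3.632)$~meV$^2$\\
$(\widetilde m_{1\gamma},\widetilde m_{1\tau})$&$(5.42,\ 15.90)$~meV\\
$(\eta_\gamma,\eta_\tau)$&$(0.0303,\ 0.0100)$\\
$(\epsilon_{1\gamma},\epsilon_{1\tau})$&$-(2.51,\ 10.98)\times10^{-7}\times M_1/(10^{11}\,{\rm GeV})$\\\hline
\end{tabular}
\caption{Quantities entering the BAU at $s_{23}^2=0.546$ and $\delta_{\rm CP}=202.2^\circ$.}
\label{tab:bench}
\end{table}

The same evaluation for the other angles gives the last column of Table~\ref{tab:pred}. To within one percent, all four entries are described by
\begin{equation}\label{eq:YBfit}
Y_{\Delta B}\simeq8.7\times10^{-11}\,\frac{M_1\,(-\sin\delta_{\rm CP})}{5.8\times10^{10}\ {\rm GeV}} .
\end{equation}
Since $M_1$ is free, the magnitude of the BAU determines this mass, while its sign is a test of the model. The efficiency formula should be trusted only to some tens of percent, and we have neglected the running of the overall mass scale. These uncertainties affect $M_1$ but not the sign.

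For a complete parameter set, take $\xi=0.05$, $y_e=4.3\times10^{-3}$ and $y_\mu=y_\tau=0.06$. The fit then requires $(g_e,g_\mu,g_\tau)\simeq(0.12,0.59,1)$ and $v_\rho^2/M_0\simeq4\times10^{16}$~GeV. The RHN masses are
\begin{equation}
(M_1,M_2,M_3)\simeq(1.5\times10^{11},\ 2.9\times10^{12},\ 3.8\times10^{15})\ {\rm GeV},
\end{equation}
so $M_0\sim10^{17}$~GeV respects the DSS hierarchy. The expansion parameters used above are $y_e^2/y_{\mu,\tau}^2\simeq0.005$, $M_1/M_2\simeq0.05$ and $m_1/m_2\simeq0.001$.

\section{Conclusions}\label{sec:concl}

We have shown that the non-holomorphic modular $A_4$ double seesaw becomes considerably more predictive when it is built from weight-zero forms, without any new field. The reality of these forms imposes three exact relations on the light-neutrino mass matrix. Near $\tau=i$ they reduce to the sum rule \eqref{eq:main} and a condition on the Majorana phase, and the five remaining parameters can be read off from the data.

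The model then predicts normal ordering, a nearly massless lightest neutrino, $\sin^2\theta_{23}\geq0.514\pm0.015$ and $m_{\beta\beta}\simeq3.6$~meV. For $y_e\ll y_{\mu,\tau}$, the same constraints force the flavored CP asymmetries to share the sign of $\sin\delta_{\rm CP}$. With the other inputs at their best-fit values, the matter excess selects $180^\circ<\delta_{\rm CP}\lesssim214^\circ$, and $202^\circ$ at the best-fit $\theta_{23}$. Its observed size corresponds to $M_1\simeq1.5\times10^{11}$~GeV.

The position of the modulus and the Yukawa hierarchy are assumptions, for which we have given no dynamical explanation. Far from $\tau=i$ the relations \eqref{eq:exact} still hold, but the sum rule need not. A solution of the flavored kinetic equations would sharpen the value of $M_1$. The oscillation predictions do not depend on that calculation, and DUNE, T2HK and JUNO can test them directly.

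\appendix
\section{Evaluation of the flavored CP asymmetries}\label{app}

For $m_1=0$ we have $m_{\alpha e}=\sum_{i=2,3}m_iU_{\alpha i}U_{ei}$ and $(mm^\dagger)_{\alpha e}=\sum_{i=2,3}m_i^2U_{\alpha i}U_{ei}^*$. Multiplying out in Eq.~\eqref{eq:eps},
\begin{align}
I_\alpha&=(m_3W_{\alpha3}-m_2W_{\alpha2})\Im t_e^2+\Im\left[(W_{e2}t_e+W_{e3}t_e^*)(m_2t_\alpha+m_3t_\alpha^*)\right]\nonumber\\
&=2(m_3W_{\alpha3}-m_2W_{\alpha2})\,r_eu_e-(m_3-m_2)(W_{e2}+W_{e3})\,r_eu_\alpha\nonumber\\
&\quad+(m_3+m_2)(W_{e2}-W_{e3})\,u_er_\alpha .\label{eq:Igen}
\end{align}
This vanishes for $\alpha=e$. Summing over flavors with $\sum_\alpha t_\alpha=0$ gives
\begin{equation}\label{eq:Isum}
I_\mu+I_\tau=2(m_3^2-m_2^2)\,r_eu_e .
\end{equation}

Abbreviate $(W_{e2},W_{e3},W_{\mu2},W_{\mu3})$ as $(A,B,C,E)$. The two relations in Eq.~\eqref{eq:rules} imply $(A+B)u_\mu=(C+E)u_e$. Inserting this in Eq.~\eqref{eq:Igen}, we find
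\begin{equation}\label{eq:G}
I_\mu=(m_2+m_3)\,u_e\,G,\qquad G=(E-C)\,r_e+(A-B)\,r_\mu .
\end{equation}
Subtracting Eq.~\eqref{eq:G} from Eq.~\eqref{eq:Isum}, and using $u_e=p_\mu J/w$ and $r_e<0$, gives Eq.~\eqref{eq:Itau}.

To factorize $G$, substitute $r_e$ and $r_\mu$ from Eq.~\eqref{eq:ru}, together with
\begin{equation}
p_e=\frac P{A+B},\qquad p_\mu=\frac P{C+E},\qquad|t_e|^2=\frac{AB}{m_2m_3},\qquad|t_\mu|^2=\frac{CE}{m_2m_3}.
\end{equation}
The result is
\begin{align}
\frac{wP}{p_ep_\mu}\,G&=2R\,(BE-AC)-\frac{AB(E^2-C^2)-CE(A^2-B^2)}{m_2m_3}\nonumber\\
&=-(BE-AC)\left(\frac{AE+BC}{m_2m_3}-2R\right).
\end{align}
The last bracket is $|U_{e2}U_{\mu3}-U_{e3}U_{\mu2}|^2$, which equals $p_\tau$ by unitarity. Hence
\[
G=-\frac{p_ep_\mu p_\tau\,(BE-AC)}{wP},
\]
and Eq.~\eqref{eq:G} becomes Eq.~\eqref{eq:Imu}.

\begin{thebibliography}{99}
\bibitem{Minkowski} P.~Minkowski, Phys.\ Lett.\ B \textbf{67} (1977) 421.
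\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B \textbf{174} (1986) 45.
\bibitem{DSS} R.~N.~Mohapatra, Phys.\ Rev.\ Lett.\ \textbf{56} (1986) 561; R.~N.~Mohapatra and J.~W.~F.~Valle, Phys.\ Rev.\ D \textbf{34} (1986) 1642.
\bibitem{Feruglio} F.~Feruglio, \emph{Are neutrino masses modular forms?}, arXiv:1706.08749.
\bibitem{QuDing} B.-Y.~Qu and G.-J.~Ding, \emph{Non-holomorphic modular flavor symmetry}, JHEP \textbf{08} (2024) 136, arXiv:2406.02527.
\bibitem{ASBP} P.~Adarsh, D.~K.~Singha, M.~K.~Behera and S.~Patra, \emph{Probing non-holomorphic modular $A_4$ double seesaw: signatures in neutrino oscillation experiments and implications for leptogenesis}, arXiv:2608.20508.
\bibitem{mutau} P.~F.~Harrison and W.~G.~Scott, arXiv:hep-ph/0210197; W.~Grimus and L.~Lavoura, arXiv:hep-ph/0305309.
\bibitem{Fukuura} K.~Fukuura, T.~Miura, E.~Takasugi and M.~Yoshimura, arXiv:hep-ph/9909415.
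\bibitem{Chen} P.~Chen et al., \emph{Neutrino predictions from generalized CP symmetries of charged leptons}, arXiv:1802.04275.
\bibitem{ChangKuo} S.~Chang and T.~K.~Kuo, \emph{Renormalization invariants of the neutrino mass matrix}, arXiv:hep-ph/0205147.
\bibitem{S4} G.-J.~Ding, J.-N.~Lu, S.~T.~Petcov and B.-Y.~Qu, \emph{Non-holomorphic modular $S_4$ lepton flavour models}, arXiv:2408.15988.
\bibitem{selfdual} F.~Feruglio, \emph{Universal predictions of modular invariant flavor models near the self-dual point}, arXiv:2211.00659.
\bibitem{AFS} E.~Kh.~Akhmedov, M.~Frigerio and A.~Yu.~Smirnov, \emph{Probing the seesaw mechanism with neutrino data and leptogenesis}, arXiv:hep-ph/0305322.
\bibitem{FGY} P.~H.~Frampton, S.~L.~Glashow and T.~Yanagida, \emph{Cosmological sign of neutrino CP violation}, arXiv:hep-ph/0208157.
\bibitem{Yang} M.~J.~S.~Yang, \emph{Almost exact diagonal reflection symmetries and three-zero texture}, arXiv:2103.12289.
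\bibitem{S4p} C.-C.~Li, J.-N.~Lu, X.-Y.~Gao, M.-H.~Weng and G.-J.~Ding, \emph{Non-holomorphic $S_4'$ modular symmetry for leptons and leptogenesis}, arXiv:2606.24277.
\bibitem{half} X.-G.~Liu, C.-Y.~Yao, B.-Y.~Qu and G.-J.~Ding, arXiv:2007.13706.
\bibitem{gCP} P.~P.~Novichkov, J.~T.~Penedo, S.~T.~Petcov and A.~V.~Titov, JHEP \textbf{07} (2019) 165, arXiv:1905.11970.
\bibitem{Valencia} M.~Beccaria, D.~V.~Forero, P.~Mart\'inez-Mirav\'e, C.~A.~Ternes, M.~T\'ortola and J.~W.~F.~Valle, \emph{Global fit analysis of neutrino oscillations in the JUNO era}, arXiv:2612.18488.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, \emph{NuFit 7.0}, arXiv:2612.27390.
\bibitem{CPasym} L.~Covi, E.~Roulet and F.~Vissani, arXiv:hep-ph/9605319; S.~Davidson, E.~Nardi and Y.~Nir, \emph{Leptogenesis}, arXiv:0802.2962.
\bibitem{Abada} A.~Abada, S.~Davidson, A.~Ibarra, F.-X.~Josse-Michaux, M.~Losada and A.~Riotto, \emph{Flavour matters in leptogenesis}, arXiv:hep-ph/0605281.
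\end{thebibliography}
\end{document}
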